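\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\pf}{{\noindent \bf Proof: }}
\newcommand{\qed}{\hfill $\Box$}

\begin{document}

\title{Subdivisions of prescribed maximal 3-degenerate graphs of order $d+1$ in graphs of minimum degree $d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, for an absolute constant $\varepsilon>0$, minimum degree $d$ forces a subdivision of \emph{every} planar maximal 3-degenerate graph of order $d+1$ and maximum degree at most $\varepsilon d$. This proves a conjecture of Diwan for these graphs, among which is $P_n^3$ for all large $n$. The statement fails for general maximal planar graphs. We also give, for each $k$ and all large $d$, a maximal $k$-degenerate graph of order $d+1$ whose subdivision is forced by minimum degree $d$.
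\end{abstract}

\section{Introduction}

Minimum degree 3 forces a subdivision of $K_4$ (Dirac~\cite{Dir}), and minimum degree 4 forces a subdivision of $K_5$ with one edge removed (Pelik\'an~\cite{P}). In both results the subdivided graph has as many vertices as the example $K_{d+1}$ allows. Following Diwan~\cite{Diw}, call $H$ \emph{good} if minimum degree at least $|H|-1$ forces a subdivision of $H$. Mader~\cite{M1} showed that $K_2\vee\overline{K_{d-1}}$ is good, and Turner~\cite{T} that wheels are good. Diwan proved that minimum degree $d\ge2$ forces a subdivision of \emph{some} maximal 3-degenerate graph of order $d+1$, which may depend on the host graph. He conjectured that all planar maximal 3-degenerate graphs are good, singled out the cube $P_n^3$ of a path as a weaker conjecture, and settled orders up to 7.

The closest later results are the following. Haslegrave, Kim and Liu~\cite{HKL} showed that average degree $(1+o(1))|H|$ forces a subdivision of a bipartite graph $H$ of bounded degree with small separators. Norin and Turcotte~\cite{NT} obtained the exact minimum degree $|H|-1$ for \emph{minors}, when $H$ is a large bipartite graph of bounded degree from a class with strongly sublinear separators. Liu and Yoo~\cite{LY} obtained the exact bound for many apex-outerplanar minors. They deduced it for certain subdivisions in which only one vertex has degree greater than 3. To our knowledge, no maximal 3-degenerate graph of order greater than 7 was known to be good.

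Our main result (Theorem~\ref{planar}) is that there is an $\varepsilon>0$ such that every planar maximal 3-degenerate graph of order $n$ and maximum degree at most $\varepsilon n$ is good. For large $d$, the unspecified graph in Diwan's theorem can thus be prescribed, and $P_n^3$ is good for all large $n$. We also show that 3 can be replaced by any $k$ in his theorem when $d$ is large, again with a prescribed graph (Corollary~\ref{kdeg}). Finally, he asked whether all maximal planar graphs are good, and we show that they are not (Theorem~\ref{notgood}). The conjecture remains open for maximum degree above $\varepsilon n$, and so also for small $n$.

We do not use the reduction of ordered cliques on which~\cite{Diw} is based. We show that a counterexample contains a nearly complete, nearly complete bipartite or nearly complete tripartite graph with a small boundary. In each case we then construct the subdivision from a random embedding. The extraction of disjoint dense subgraphs by density increment follows~\cite{NPS,NT}.

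\section{Notation}

Graphs are finite and simple, with order $|G|$ and size $e(G)$. The \emph{density} of a vertex set $A$ is $e(A)/|A|^2$, and that of a pair of disjoint sets is $e(A,B)/(|A||B|)$. Colourings need not be proper, and an edge \emph{has colour $j$} if both its ends do. Such edges are \emph{monochromatic}. A graph is \emph{maximal $k$-degenerate} if it can be built from $K_k$ by repeatedly adding a vertex of degree $k$. A \emph{separation} of $G$ is a pair $(L,M)$ with $L\cup M=V(G)$ and no edge between $L\setminus M$ and $M\setminus L$. Its \emph{order} is $|L\cap M|$.

A graph of order $n$ and treewidth at most $w$ has a spanning supergraph with a vertex ordering in which the earlier neighbours of each vertex form a clique of order at most $w$. It therefore has fewer than $wn$ edges and is $(w+1)$-colourable. For any $\xi>0$, it has a set of at most $(w+1)/\xi$ vertices whose deletion leaves components of order at most $\xi n$.

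Besides the theorems of Menger and Hall, we use the following results.
\begin{enumerate}
\item[(A)] (Mader~\cite{M2}) A graph of average degree at least $4k$ has a $k$-connected subgraph.
\item[(B)] (Thomas and Wollan~\cite{TW}) In a $10k$-connected graph, any $k$ disjoint pairs of vertices can be joined by disjoint paths.
\item[(C)] (Norin, Postle and Song~\cite[Theorem 2.5]{NPS}, with $k=\ell^2$ and $\varepsilon=1/(12\ell^2)$) Let $\ell\ge2$ be an integer and $a=e(G)/|G|\ge12\ell^2$. Then $G$ has a subgraph with at most $3\ell^6a$ vertices and at least $a^2/(288\ell^4)$ edges, or a minor $G'$ with $e(G')/|G'|\ge a\ell/10$ whose branch sets have order at most $\ell^2$.
\item[(D)] (The regularity lemma; see~\cite{KS}) Fix $\epsilon,\theta>0$. From any large graph $G$ one can delete at most $\epsilon|G|$ vertices, and at most $(\theta+\epsilon)|G|$ edges at each vertex, so that the rest splits into a bounded number of independent \emph{clusters} of equal order $m$ with the following property. Each pair of clusters has density 0 or greater than $\theta$, and passing to subsets of order at least $\epsilon m$ changes this density by at most $\epsilon$.
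\end{enumerate}

\section{Unavoidable structures}

Fix $w\ge3$. A \emph{bad sequence} is a sequence of pairs $(H,G^*)$ such that $n=|H|=d+1\to\infty$, the graph $H$ has treewidth at most $w$ and maximum degree at most $\Delta$ with $1\le\Delta=o(d)$, and $G^*$ has minimum degree at least $d$ but contains no subdivision of $H$. All our lemmas concern a bad sequence. Asymptotic notation refers to this sequence and is uniform over vertices. We pass to subsequences and discard initial terms freely.

Choose an integer $q=o(d)$ with $\Delta=o(q)$. Taking $\xi=\sqrt{\Delta/q}$ above gives a \emph{separator} in $H$ that meets $o(q)$ edges, called \emph{cut edges}. The components left by deleting the cut edges are the \emph{pieces}. Each has $o(d)$ vertices and edges.

We first pass to a well-connected part of $G^*$. The proof uses the uncrossing argument of Robertson and Seymour~\cite{RS}.

\begin{lem}\label{reduce}
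There are an induced subgraph $G$ of $G^*$ and a proper subset $Z$ of $V(G)$, with $|Z|\le q$, that have the following properties.
\begin{enumerate}
\item Every vertex of $G-Z$ has degree at least $d$ in $G$.
\item No set of at most $q$ vertices separates two vertices of $G-Z$ in $G^*$.
\item If $t\le|Z|$ and $Y_1,\dots,Y_t\subseteq Z$ are disjoint, then $G^*$ contains $t$ disjoint subdivided stars, the $i$th of which has its centre outside $G$, has $Y_i$ as its set of leaves, and meets $G$ only in $Y_i$.
\end{enumerate}
\end{lem}

\pf
Call a $\lfloor d/8\rfloor$-connected subgraph a \emph{core}. A core lies in exactly one side of any separation of order at most $q$. Call such a separation $(L,M)$ \emph{efficient} if there are cores $C\subseteq L$ and $C'\subseteq M$ for which it has minimum order among all separations with $C$ in the first side and $C'$ in the second. Choose an efficient $(L,M)$ with $|L|$ minimum, and put $Z=L\cap M$. If there is none, put $L=V(G^*)$ and $Z=\emptyset$. Let $G=G^*[L]$. Property 1 is clear.

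Suppose a set $S$ violates property 2. The components of $G-Z-S$ containing the two vertices have minimum degree at least $d-2q$, so by (A) they contain cores $C_1,C_2$. These are separated by $S$. Hence there is a separation $(L',M')$ that is efficient for $C_1\subseteq L'$ and $C_2\subseteq M'$. In particular $(L,M)$ exists, and by symmetry we may assume $C'\subseteq M'$. Then $(L\cup L',M\cap M')$ has order at least $|Z|$. Its order and that of $(L\cap L',M\cup M')$ add up to $|Z|+|L'\cap M'|$. So the latter separation is efficient for $C_1,C_2$. As $C_2\not\subseteq L'$, this contradicts the choice of $L$.

For property 3, assume $Z\neq\emptyset$. Menger's theorem gives $|Z|$ disjoint paths from $C$ to $C'$, each meeting $Z$ exactly once. For $y\in\bigcup Y_i$, follow its path from $y$ to the first vertex $x_y$ in $C'$. Delete $Z\setminus\bigcup Y_i$ from $C'$. In what remains choose centres $z_1,\dots,z_t$, and a neighbour of $z_i$ for each $y\in Y_i$, all distinct from one another and from the $x_y$. After removing the centres we still have a $10q$-connected graph. By (B) we can join each $x_y$ to the neighbour chosen for $y$ by disjoint paths.
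\qed

\medskip
We keep $G$ and $Z$ from now on. For the rest of this section, suppose that $\omega_2\ge1$, $\omega_3\ge2$ and $\omega_4=4$ are constants such that, for $r=2,3,4$, the graph $H$ has an $r$-colouring $\chi_r$ with at most $(r/\omega_r-1+o(1))n$ monochromatic edges. A \emph{weighting} of a graph gives its vertices non-negative weights so that every $K_r$ has weight at least $\omega_r$, for $r=2,3,4$.

\begin{lem}\label{weight}
Let $G_0$ be a subgraph of $G$ of order $\Theta(d)$. By deleting $o(d)$ vertices, and $o(d)$ edges at each vertex, we can obtain a graph $G_1$ that has a weighting of total at most $(1+o(1))d$.
\end{lem}

\pf
Fix $0<\theta<1$ and a much smaller $\epsilon$, and let $G_1$ be given by (D). Let $R$ be the graph on the clusters whose edges are the pairs of positive density. It suffices to show that $R$ has a weighting of total at most $(1+\theta)d/m$. We can then give each vertex the weight of its cluster and let $\theta$ tend to 0 slowly.

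Suppose there is no such weighting. By linear programming duality there are numbers $z_K\ge0$, indexed by the cliques of order 2, 3 and 4 in $R$, such that $\sum_{K\ni U}z_K\le1$ for every cluster $U$ and
\[
\Lambda=\sum_K\omega_{|K|}z_K>(1+\theta)d/m .
\]
We shall find a subdivision of $H$. Isolated clusters are ignored.

For each piece independently, choose a clique $K$ with probability $\omega_{|K|}z_K/\Lambda$, and a uniformly random bijection from the colours of $\chi_{|K|}$ to the clusters of $K$. Subdivide each monochromatic edge of the piece once. For each end of a cut edge in the piece, attach a pendant vertex, called a \emph{port}, to that end. Colour the new vertices so that the colouring is proper. If $\chi_r$ were used on all pieces, they would have at most $(r/\omega_r+o(1))n$ vertices in all. So the expected number of vertices assigned to a cluster is at most $(1+o(1))n/\Lambda$. The variance is $o(d^2)$. We can therefore fix the choices so that at most $(1-\theta/2)m$ vertices are assigned to each cluster.

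In each cluster $U$ set aside a \emph{reserve} of $\lceil\theta m/8\rceil$ vertices, and fix a neighbour $U'$ of $U$ in $R$. Call a vertex of $U\setminus Z$ \emph{ordinary} if it has at least $\theta^2m/16$ neighbours in the reserve of $U'$. All but $2\epsilon m$ vertices of $U$ are ordinary. By regularity, two ordinary vertices of $U$ are joined by a path of length 4 whose interior lies in the reserves of $U$ and $U'$ and avoids any $2\epsilon m$ given vertices of each.

Let $p=o(q)$ be the number of ports. For each port choose an ordinary vertex in its cluster, called its \emph{anchor}. Choose also $p$ ordinary \emph{targets} in a single cluster, with all $2p$ vertices distinct. By Lemma~\ref{reduce} there are $p$ disjoint paths in $G^*$ from the anchors to the targets. Choose them so that their vertex set $X$ is as small as possible.

We claim that $X$ contains fewer than $\epsilon m$ vertices of each cluster. Assume $p>0$. By minimality, a vertex outside $X$ has at most three neighbours on each path. Also $G^*[X]$ has no $2p$-connected subgraph. Indeed, such a subgraph would contain three vertices $u,v,u'$ in this order on one path. By minimality and Menger's theorem, $v$ lies in a set of $p$ vertices separating the anchors from the targets in $G^*[X]$. This set has exactly one vertex on each path, so it separates $u$ from $u'$, a contradiction. Using (A), we conclude that there are $O(pm)=o(d^2)$ edges between $X\cap U$ and $U'$. Regularity now gives the claim.

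Embed the modified pieces one at a time, using only ordinary vertices outside $X$ and the reserves. At least $\theta m/4$ such vertices are always unused in each cluster. We use the greedy method of Chen and Schelp~\cite{CS}. A modified piece has treewidth at most $w$, so we can order it as in Section 2. We maintain that an unembedded vertex with $i$ embedded neighbours has at least $(\theta/2)^i\theta m/4$ candidates. Here a candidate is a common neighbour of their images in the assigned cluster that was available when the piece was started. When $v$ is embedded, the embedded neighbours of its later neighbours all lie in one set of order at most $w$. Thus there are at most $4\cdot2^w$ candidate sets to protect, and each rules out at most $\epsilon m$ images for $v$. The piece itself uses $o(d)$ vertices, so a valid image exists.

Finally, use paths of length 4 through the reserves to join each port to its anchor, and to join the two targets that belong to each cut edge. These paths can be chosen internally disjoint from one another and from $X$. We obtain a subdivision of $H$, a contradiction.
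\qed

\begin{lem}\label{sparse}
For every fixed $\gamma>0$ there is a set $S$ of $O(d)$ vertices such that $e(G-S)\le\gamma d|G|$.
\end{lem}

\pf
Start with $S=\emptyset$. While the inequality fails, apply (C), with a fixed $\ell\ge1000w/\gamma$, to a spanning subgraph of $G-S$ with $\gamma d\le a\le\gamma d+1$.

Suppose we obtain the minor. By (A) it has a $50wd$-connected subgraph, whose vertices we call nodes. For each $v\in V(H)$ in turn, take an unused node. It has at least $d$ unused neighbours, so some vertex $x_v$ of its branch set is adjacent to the branch sets of at least $d/\ell^2\ge\Delta$ of them. Reserve one of these for each edge at $v$. The whole process uses at most $(2w+1)n$ nodes. Delete the $n$ nodes containing the $x_v$, and use (B) to join the two nodes reserved for each edge of $H$. This yields a subdivision of $H$.

We therefore always obtain a subgraph with at most $Cd$ vertices and at least $d^2/C$ edges, where the integer $C$ depends only on $\gamma$ and $w$. Add its vertices to $S$. If this happens $2C^2$ times, apply Lemma~\ref{weight} to the disjoint union of these subgraphs. Every edge of $G_1$ has weight at least 1 and all degrees are at most $Cd$, so $e(G_1)\le(C+o(1))d^2$. But $e(G_1)\ge(2C-o(1))d^2$.
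\qed

\begin{lem}\label{structure}
On a subsequence, one of the following holds.
\begin{enumerate}
\item $|G|=(1+o(1))d$.
\item $\omega_2=1$, and $V(G)$ has a partition $(A,B)$ of density $1-o(1)$ such that $|A|=(1+o(1))d$, $|B|/d\to\mu\in(1/2,\infty]$, and $B$ has density $o(1)$.
\item $\omega_3=2$, and $V(G)$ has a partition into three sets of order $(1/2+o(1))d$, in which each set has density $o(1)$ and each pair has density $1-o(1)$.
\end{enumerate}
\end{lem}

\pf
We may assume $|G|/d\to1+\mu$ with $0<\mu\le\infty$.

\noindent{\bf Case 1.} Suppose $\mu=\infty$. Fix a small $\gamma$ and take $S$ from Lemma~\ref{sparse}. The degrees in $S$ add up to at least $(1-2\gamma-o(1))d|G|$. Choose $Y\subseteq V(G)\setminus S$ at random, with $|Y|=\Theta(d)$ and $|Y|\ge2|S|/\gamma^2$. By Hoeffding's inequality we may assume that each $x\in S$ is adjacent to a fraction $d_G(x)/|G|+o(1)$ of $Y$.

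Apply Lemma~\ref{weight} to the bipartite graph between $S$ and $Y$. Let $A$ be the set of vertices of $S$ with weight at least $\omega_2-\gamma$. At most $2d/\gamma$ vertices of $Y$ have weight above $\gamma$, and the others have all their $G_1$-neighbours in $A$. Hence $e(A,Y)\ge e(S,Y)-\gamma d|Y|-o(d^2)$. It follows that
\[
(1-4\gamma)d\le\sum_{x\in A}\frac{d_G(x)}{|G|}\le|A|\le\frac{(1+o(1))d}{\omega_2-\gamma}.
\]
Also $e(G)=O(d|G|)=o(|G|^2)$. Letting $\gamma$ tend to 0 slowly gives outcome 2.

\noindent{\bf Case 2.} Suppose $\mu<\infty$. Apply Lemma~\ref{weight} to $G-Z$, and cap the weights at 4. Each vertex of $G_1$ has at most $(\mu+o(1))d$ non-neighbours. Let $s$ be 4, 3 or 2 according as $\mu<1/2$, $1/2\le\mu<1$ or $\mu\ge1$. For $i=1,\dots,s$, let $v_i$ be a lightest common neighbour of $v_1,\dots,v_{i-1}$. These vertices exist, and we may assume their weights tend to $a_1\le\dots\le a_s$. Put $\sigma_i=a_1+\dots+a_i$, so that $\sigma_i\ge\omega_i$ for $i\ge2$.

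List the vertices by increasing weight, and cut the list into $s$ blocks, the first $s-1$ having order $\lfloor\mu d\rfloor$. All but $o(d)$ vertices of block $i$ are at least as heavy as $v_i$. Thus $\Sigma=\mu\sigma_{s-1}+(1-(s-2)\mu)a_s$ is at most 1. On the other hand,
\[
\Sigma=\begin{cases}
\mu\sigma_4+(1-3\mu)a_4\ge1+\mu & \text{if }\mu\le1/3,\\
(3\mu-1)\sigma_3+(1-2\mu)\sigma_4\ge2-2\mu & \text{if }1/3\le\mu<1/2,\\
(2\mu-1)\sigma_2+(1-\mu)\sigma_3\ge1 & \text{if }1/2\le\mu<1,\\
(\mu-1)a_1+\sigma_2\ge1 & \text{if }\mu\ge1.
\end{cases}
\]
So $\mu\ge1/2$ and $\Sigma=1$. After deleting $o(d)$ more vertices from $G_1$, every vertex of block $i$ has weight $a_i+o(1)$. Note that in an independent set of order $(\mu-o(1))d$, each vertex is adjacent to all but $o(d)$ vertices outside the set.

If $\mu>1/2$, then $\sigma_2=\omega_2=1$. If $a_1<1/2$, the first block is independent. Otherwise $a_1=a_2=1/2$ and $\mu\le1$. The first two blocks then induce a triangle-free graph of order $(2\mu-o(1))d$, in which any neighbourhood is an independent set of order $(\mu-o(1))d$. In either case we have outcome 2.

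If $\mu=1/2$, then $\sigma_3=\omega_3=2$. Hence $a_1\le2/3$ and $a_3\le1$, so no vertex of the first block lies in a $K_4$. The neighbourhood of such a vertex is triangle-free and has order at least $(1-o(1))d$. Within it, the neighbourhoods of two adjacent vertices are disjoint independent sets of order $(1/2+o(1))d$. If the remaining vertices spanned $\Omega(d^2)$ edges, then both sets and $\Omega(d)$ further vertices would be covered by copies of $K_4$. This leaves no room for the first block. So we have outcome 3.
\qed

\section{Random embeddings}

From now on $D=4w$, and $\beta>0$ is a sufficiently small constant depending only on $w$.

We shall need to work independently in different parts of $H$. Distribute the pieces outside the separator at random among a bounded number of \emph{zones}, with prescribed constant probabilities. No edge joins two zones. By Chebyshev's inequality, we can choose the zones so that each of a bounded number of given sets of vertices or edges is divided in the prescribed proportions, up to $o(d)$.

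Let $J$ be a subgraph of $H$ coloured with $1,\dots,r$, where $r\le3$. Let $V_1,\dots,V_r$ be disjoint sets of $\Omega(d)$ vertices of $G$. Write $p_j(x)$ for the fraction of $V_j$ adjacent to $x$. The \emph{defect} of $x$ for $u\in V(J)$ is the maximum of $1-p_j(x)$ over the colours $j$ of the neighbours of $u$ in $J$, or 0 if there are none. Assume the following, for a constant $c>0$.
\begin{enumerate}
\item At most $(1-c)|V_j|$ vertices of $J$ have colour $j$, and every vertex of $V_j$ has defect $o(1)$ for each of them.
\item An injection $\psi$ into $V(G)$ is given on an independent set $P$ of $J$. For $u\in P$, the vertex $\psi(u)$ has defect $b(u)\le c/(2w)$ for $u$, and lies in no $V_j$ except possibly that of the colour of $u$.
\end{enumerate}

Extend $\psi$ to $V(J)$ by independent uniformly random injections of the other vertices of colour $j$ into $V_j\setminus\psi(P)$. Then go through $V(J)$ in an order in which each vertex has at most $w$ earlier neighbours. If the image of a vertex $u$ of colour $j$ is not adjacent to the images of all its earlier neighbours, \emph{move} $u$ to a uniformly random unoccupied vertex of $V_j$ that is adjacent to all of them. There are always at least $c|V_j|/2$ choices. The result is an embedding $\varphi$ of $J$ in $G$.

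Call a vertex of $J$ \emph{free} if it is not in $P$ and has no neighbour in $P$. A \emph{test family} is a list of $\Theta(d)$ sets, each of at most $D$ free vertices, with each vertex in at most $\Delta$ sets. We also require $|\psi(P)\cap V_j|=o(d)$ for every colour $j$ occurring in the sets. Let $\pi(x)$ be the minimum of $p_j(x)$ over these colours, or 1 if there are none. A vertex $x$ \emph{fits} a set $S$ if it is adjacent to every vertex of $\varphi(S)$.

\begin{lem}\label{random}
A vertex $u\in P$ is moved with probability at most $3wb(u)/c$, and a free vertex with probability $o(1)$.

For each test family there is a constant $\alpha>0$ with the following properties, where $x$ is called \emph{useful} for the family if it is adjacent to all of $\psi(S)$ for at least $2\alpha d$ of its sets $S$. If $\pi(x)\ge\beta$, the probability that $x$ is not useful is $o(1-\pi(x))$. With probability $1-o(1)$, every useful vertex fits at least $\alpha d$ sets.
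\end{lem}

\pf
Let $u$ be free or in $P$. Condition on $\psi(u)$, and let $b$ be its defect. An earlier neighbour $v$ of $u$ is not in $P$, so $\psi(v)$ is non-adjacent to $\psi(u)$ with probability at most $b/c$. The probability that $v$ is moved to a non-neighbour of $\psi(u)$ is at most $2b/c$. This proves the first statement. By Markov's inequality, it also shows that with probability $1-o(1)$ only $o(d)$ sets of a test family contain a moved vertex, which gives the last statement.

Let $\pi(x)\ge\beta$ and $\kappa=1-\pi(x)$. The event $E_S$ that $x$ is non-adjacent to some vertex of $\psi(S)$ has probability at most $2D\kappa$, and at most $1-(\beta/2)^D$. For the $O(d\Delta)$ intersecting pairs $S,S'$, the covariance of $E_S$ and $E_{S'}$ is $O(\kappa)$. For disjoint pairs it is $O(\kappa/d)$, since fixing $\psi$ on $S$ changes the probability of $E_{S'}$ by $O(1/d)$. So the number of events $E_S$ that do not occur has mean $\Omega(d)$ and variance $O(\kappa d\Delta)=o(\kappa d^2)$. Chebyshev's inequality completes the proof.
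\qed

\medskip
We combine this lemma with the following instance of Markov's inequality.
\begin{enumerate}
\item[$(*)$] If each $x$ in a set has a number $\rho(x)\le1$ and fails with probability $o(1-\rho(x))$, then with probability $1-o(1)$ at most $\frac12\sum(1-\rho(x))$ elements fail.
\end{enumerate}
The subdivisions will be completed by a matching.

\begin{lem}\label{match}
Consider a bipartite graph with sides $\mathcal E$ and $X$ of equal order, and let $\mathcal E_0\subseteq\mathcal E$. Suppose each vertex of $X$ has $\Omega(d)$ neighbours in $\mathcal E_0$, each member of $\mathcal E_0$ has $o(d)$ non-neighbours in $X$, and each member of $\mathcal E$ has at most $|\mathcal E_0|$ non-neighbours in $X$. Then there is a perfect matching.
\end{lem}

\pf
Match $\mathcal E\setminus\mathcal E_0$ greedily. In the remaining graph the minimum degrees of the two sides add up to at least $|\mathcal E_0|$, so Hall's condition holds.
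\qed

\begin{lem}\label{clique}
Outcome 1 of Lemma~\ref{structure} does not occur.
\end{lem}

\pf
Suppose $|G|=(1+o(1))d$. Let $Y$ be the set of vertices of $G$ adjacent to less than a fraction $\beta$ of $G-Z$. Then $Y\subseteq Z$. Split $V(G-Z)$ into halves $V_1,V_2$ so that, for some integer $0\le t\le|Z|$, each vertex of $V_1$ has at most $t$ neighbours in $Y$ and each vertex of $V_2$ has at least $t$.

At least half the vertices of $H$ have degree at most $D$, so there is an independent set $I$ of $\Omega(d)$ such vertices. Take two equal zones. Colour $J=H-I$ by zone, giving the separator colour 1, and embed $J$ as above with $P=\emptyset$. Let $I_j$ consist of those $v\in I$ that lie in zone $j$ together with all their neighbours. The sets $N_H(v)$, $v\in I_j$, form a test family for each $j$.

A vertex $x\notin Y$ has $p_1(x)\ge\beta$ or $p_2(x)\ge\beta$. In either case it is useful for one of the two families, except with probability $o(1-p_1(x))$. Since $1-p_1(x)>0$ for $x\in V_1$, statement $(*)$ shows that with probability $1-o(1)$ the number of useful vertices outside $Y$ is strictly greater than $\sum_{x\notin Y}p_1(x)\ge d-t$. It is then at least $n-t$.

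If $t>0$, we place $t$ vertices of $I$ outside $G$. For each vertex of $V_2$, designate $t$ of its neighbours in $Y$. Choose $2t$ vertices of $I_2$ uniformly at random. For each chosen $v$ and each $u\in N_H(v)$, pick a uniformly random designated neighbour of $\psi(u)$, called the \emph{gate} of $(v,u)$. Condition on $v$, $\psi(u)$ and this gate $y$. The expected number of other pairs $(v',u)$ is $O(t\Delta/d)=o(t)$, and each has gate $y$ with probability $1/t$. There are at most $2tD$ pairs $(v',u')$ with $u'\ne u$. Each has gate $y$ with probability at most $4\beta/t$, because $p_2(y)\le3\beta$. Thus the probability that $v$ shares one of its gates with another pair, or has a moved neighbour, is at most $8D^2\beta+o(1)<1/8$. With probability at least $3/4$, there are $t$ chosen vertices for which neither happens. Apply property 3 of Lemma~\ref{reduce} to their sets of gates. This places these $t$ vertices outside $G$ and provides paths for all their edges.

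Fix an outcome in which all the above events hold. There are at least $|I|-t$ unoccupied useful vertices outside $Y$, and we take exactly this many. Each fits $\Omega(d)$ of the sets $N_H(v)$ with $v\in I$ still unplaced, and each of these sets is fitted by all but $o(d)$ vertices of $G$. Lemma~\ref{match} places the rest of $I$, giving a subdivision of $H$.
\qed

\section{Maximal $k$-degenerate graphs}

\begin{thm}\label{bip}
For every $w$ there is an $\varepsilon>0$ such that the following holds. A graph of order $n\ge1/\varepsilon$, treewidth at most $w$ and maximum degree at most $\varepsilon n$ is good if it can be made bipartite by deleting at most $\varepsilon n$ edges.
\end{thm}

\pf
Otherwise there is a bad sequence for which we can take $(\omega_2,\omega_3,\omega_4)=(2,3,4)$. Only outcome 1 of Lemma~\ref{structure} is then possible, contradicting Lemma~\ref{clique}.
\qed

\begin{cor}\label{kdeg}
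For each $k$ and all sufficiently large $n$, there is a good maximal $k$-degenerate graph of order $n$.
\end{cor}

\pf
Take any maximal $k$-degenerate graph on $v_1,\dots,v_{2k}$. For $2k<i\le n$, join $v_i$ to $v_{i-1},v_{i-3},\dots,v_{i-2k+1}$. The treewidth and maximum degree are less than $4k$. Deleting the edges of the initial graph leaves a bipartite graph.
\qed

\section{Planar maximal 3-degenerate graphs}

Let $H$ be a planar maximal 3-degenerate graph of order $n\ge4$. Every stage of its construction is a triangulation, so each new vertex is joined to a triangle. Hence $H$ has treewidth 3, and by induction it has a proper 4-colouring in which any two classes induce a tree.

Let the classes be $C_1,\dots,C_4$, in non-increasing order of size. Adding up the sizes of three trees shows that the degrees in $C_i$ sum to $n+2|C_i|-3$. This sum is at most the number $2n-4$ of faces, so $|C_i|<n/2$. It follows that $C_1\cup C_4$ and $C_2\cup C_3$ each have at most $2n/3$ vertices. We call this partition into two induced trees the \emph{tree colouring}, with the larger tree having colour 1.

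\begin{thm}\label{planar}
There is an $\varepsilon>0$ such that every planar maximal 3-degenerate graph of order $n$ and maximum degree at most $\varepsilon n$ is good. In particular, $P_n^3$ is good for all sufficiently large $n$.
\end{thm}

\pf
Otherwise there is a bad sequence of such graphs, with $w=3$. We may assume $(|C_3|+|C_4|)/n\to\lambda\le1/2$. The tree colouring allows $\omega_2=1$, and merging $C_3$ with $C_4$ allows $\omega_3=3/(1+\lambda)\ge2$. By Lemmas~\ref{structure} and~\ref{clique}, we may assume we are in one of three cases.
\begin{enumerate}
\item Outcome 2 holds, and $\mu\ne1$ or the density of $A$ is bounded away from 0.
\item Outcome 2 holds, $\mu=1$, and $A$ has density $o(1)$.
\item Outcome 3 holds.
\end{enumerate}

In Cases 1 and 2, let $r=2$, number $A$ and $B$ as parts 1 and 2, and give $H$ the tree colouring.

In Case 3, let $r=3$. Here $\lambda=1/2$, so all the $C_i$ have order $(1/4+o(1))n$. Using three equal zones, split $C_4$ into three sets, each of order $(1/12+o(1))n$ and sending $(1/6+o(1))n$ edges to each of $C_1,C_2,C_3$. There are three cyclic ways of adding these sets to $C_1,C_2,C_3$. Together they make $n+2|C_4|-3\le3n/2-3$ edges monochromatic. We use one with at most $n/2-1$ monochromatic edges. Each colour then has $(1/3+o(1))n$ vertices and induces a forest with $(1/6+o(1))n$ edges.

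In all cases, let $h_j$ be the number of vertices of colour $j$. Let $J$ be obtained from $H$ by deleting the monochromatic edges. We shall embed $J$ so that enough monochromatic edges are realised at the same time. The others, called \emph{open}, will each be subdivided once.

\medskip\noindent{\bf Preparation.}
Call colour 2 \emph{tight} in Case 1, and call all colours tight in Cases 2 and 3. Delete $Z$ and a fraction $o(1)$ of each part to obtain sets $V_j^+$. We do this so that each vertex of $V_j^+$ is adjacent to a fraction $1-o(1)$ of every other $V_i^+$ and, if $j$ is tight, to a fraction $o(1)$ of $V_j^+$. Let $O$ be the set of deleted vertices.

For tight $j$ we have $|O|=o(|V_j^+|)$. Take a maximal matching between $O$ and $V_j^+$, and let $V_j$ be the set of unmatched vertices of $V_j^+$. Every $x\in O$ with $p_j(x)>0$ then has its own \emph{partner} in $V_j^+\setminus V_j$. In Case 1, put $V_1=V_1^+$. The degree condition gives $\sum_xp_j(x)\ge d$ for each $j$.

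Call $x$ \emph{weak} for $j$ if $p_j(x)<\beta$. In Case 1, let $W_j=V_j^+$. In Cases 2 and 3, let $W_j$ consist of the vertices that are weak for $j$ and have $p_i(x)\ge1-\sqrt\beta$ for all $i\ne j$. The sets $W_j$ are disjoint, and $V_j^+\subseteq W_j\subseteq V_j^+\cup O$.

\medskip\noindent{\bf Claim.}
\emph{Let $j$ be tight and $0\le t=o(d)$. Let $Q$ be a set of vertices weak for $j$ such that $\sum_{x\in Q}p_j(x)\ge t/3$, and either $Q\subseteq W_j$ or $Q\subseteq O\setminus\bigcup_iW_i$. Forbid any $40t$ or fewer vertices of $G$. Then any forest in $H$ with $\Omega(d)$ edges has a subforest $F$ with $2\lfloor3t\rfloor$ edges, a subdivision of which lies in $G$, avoids the forbidden vertices, and has its branch vertices in $W_j$. In the first alternative no edge is subdivided. In the second, each edge is subdivided once, by a vertex of $Q$ which we call a middle vertex.}

\smallskip
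Assume $t\ge1/3$. The forest contains disjoint stars covering half its edges. Cut each star down to at most $\lceil t/4\rceil$ edges. If at least 24 stars are cut, at least $6t$ edges remain. Otherwise at most $24\Delta$ edges are lost. In either case we can choose $F$ within these stars.

There are at least $t|V_j|/3$ adjacent pairs $(v,x)$ with $v\in V_j$ and $x\in Q$. A pair offers $v$ as a centre. As a leaf it offers $x$ in the first alternative, and the partner of $x$ in the second. Any vertex is involved, in one of these roles or as a middle vertex, in at most $3\beta|V_j|$ pairs. Embed the stars one at a time. At most $58t$ vertices are ever used or forbidden, so at least $t|V_j|/4$ pairs remain available. Some $v$ lies in at least $\lceil t/4\rceil$ of them and can be the next centre. This proves the claim.

\medskip
In each case we take zones $0,1,\dots,r$. For tight $j$ we specify a number $t_j$ and a set $Q$, and apply the claim to the edges of colour $j$ in zone $j$ to obtain a forest $F_j$. We treat the colours in increasing order of $t_j$, forbidding the vertices already used. The vertices of all the forests form $P$, which is independent in $J$, and their positions define $\psi$ on $P$. Now embed $J$ at random as in Section 4. Vertices of colour $j$ are embedded in $W_j$, and middle vertices are left unoccupied.

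An edge of $F_j$ is \emph{realised} if neither end is moved. In Case 1 all defects are $o(1)$. In Cases 2 and 3 they are at most $\sqrt\beta$, and we can take $c=1/4$. By Lemma~\ref{random} and Markov's inequality, with probability at least $1/2$ there are at least $f_j=\lfloor3t_j\rfloor$ realised edges in $F_j$ for every tight $j$. The other events we need have probability $1-o(1)$, so we may assume that all of them hold. Note that $f_j\ge\lfloor t_j\rfloor$ and $f_j>t_j-1/3$. For tight $j$, let $\mathcal E_j$ be the test family formed by the edges of colour $j$ in zone 0.

\medskip\noindent{\bf Case 1.}
Let $c>0$ be small in terms of $\mu$ and, if $\mu=1$, of the density of $A$. Since $h_1\le2n/3$, $h_2\le n/2$ and $\mu>1/2$, we have $h_j\le(1-c)|V_j|$. Give zones $0,1,2$ the proportions $c,1-2c,c$.

We first define a forest $F_1$, which is empty if $\mu>1$. Suppose $\mu\le1$, and put $s=d-|V_2|=(1-\mu+o(1))d$. The vertices of colour 1 in zone 1 number at least $(1/2-c-o(1))d$. They induce a forest with $o(d)$ components, each of order $o(d)$. Let $F_1$ be a union of these components of order $s+cd+o(d)$, so that it also has $s+cd+o(d)$ edges.

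We show that $G[V_1]$ contains $F_1$. Embed the components one at a time, and suppose we get stuck with a set $X$ used and $X'=V_1\setminus X$ unused. A graph of average degree at least $2h$ contains every tree of order $h$, so $e(X')=o(d^2)$. If $\mu=1$, then $V_1$ has density at most $c+o(1)$, contrary to the choice of $c$. If $\mu<1$, each vertex of $V_1$ has at least $s-o(d)$ neighbours in $V_1$. Hence $e(X,X')\ge(s-o(d))|X'|$. We then have $s-o(d)\le|X|\le s+cd+o(d)$ and $|X'|\ge s$, and the pair $(X,X')$ has density at least $0.999$. Delete from each side the vertices that miss more than a tenth of the other side. This leaves a bipartite graph of minimum degree at least $0.8s$. The components of $F_1$ are small, so $F_1$ has a bipartition with both classes of order at most $0.6s$. Starting afresh, we can embed it greedily in this bipartite graph.

Let $R_2$ be the set of vertices not weak for 2, and put
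\[
t_2=\max\Big\{0,\ d-\sum_{x\in R_2}p_2(x)\Big\}.
\]
Since $V_1\subseteq R_2$, we have $t_2=o(d)$. The weak vertices contribute at least $t_2$ to $\sum_xp_2(x)$. So we can take $Q$ to be either $W_2$ or the set of weak vertices in $O$.

After the embedding, all but $o(d)$ edges of $F_1$ are realised. As $h_1-1=d-h_2$, at most $|V_2|-h_2-\Omega(|V_2|)$ edges of colour 1 are open. Any two vertices of $V_1$ have $(1-o(1))|V_2|$ common neighbours in $V_2$. We can therefore subdivide these edges greedily with unoccupied vertices of $V_2$.

By $(*)$, at least $d-t_2$ vertices of $R_2$ are useful for $\mathcal E_2$, and hence at least $d-f_2$ are. At most $h_1$ of them have been used. This leaves at least $h_2-1-f_2$, which is at least the number of open edges of colour 2. Again by $(*)$, all but $o(d)$ vertices of $V_1$ are useful. So we can select one useful unused vertex per open edge, with all but $o(d)$ of them in $V_1$. Lemma~\ref{match} completes the subdivision.

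\medskip\noindent{\bf Common part of Cases 2 and 3.}
Take equal zones, so that $|\mathcal E_j|\ge d/25$. Let $U$ be the set of vertices that are weak for no colour, and let $Y=V(G)\setminus(U\cup\bigcup_jW_j)$. Both sets lie in $O$ and have order $o(d)$. Let $Y_0$ be the set of vertices weak for all colours. For each vertex $x$, fix a \emph{preferred} colour $j$ that maximises $p_j(x)$.

There is an independent set $I$ of $\Omega(d)$ vertices of $H$, each of degree at most 12 and incident with a monochromatic edge. In Case 3 it can be taken inside $C_4$, where the average degree is at most $6+o(1)$. The sets $N_H(v)$, for those $v\in I$ that lie in zone 0 with all their neighbours, form another test family. Let $U'$ be the set of vertices of $U$ that are useful for it.

After the embedding, transfer distinct such vertices $v$ greedily to the vertices of $U'$, so that each new image fits $N_H(v)$. Each transfer vacates a vertex of some $V_j$ and realises at least one more monochromatic edge. Let $u_j$ be the number of transferred vertices of colour $j$. Only $o(d)$ members of $\mathcal E_j$ are affected.

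It now suffices to find disjoint sets $X_j$ of unused vertices outside $W_j$, useful for $\mathcal E_j$, such that $|X_j|$ is the number of open edges of colour $j$. Indeed, all but $o(d)$ vertices of $X_j$ lie in $\bigcup_{i\ne j}V_i$. So each open edge in $\mathcal E_j$ is fitted by all but $o(d)$ vertices of $X_j$, and every open edge of colour $j$ by all but $3\sqrt\beta\,d$. Lemma~\ref{match} then applies.

\medskip\noindent{\bf Case 2.}
Write $\{i,j\}=\{1,2\}$. Let $R_j$ be the set of vertices not weak for $j$, and let $Y_j=Y\cap R_j$. A vertex of $Y_j$ is weak for $i$ but is not in $W_i$, so it has $p_j(x)<1-\sqrt\beta$. Put $t_j=\sum_{x\notin R_j}p_j(x)$, which is $o(d)$. The vertices outside $R_j$ are those of $W_j$, $Y_i$ and $Y_0$, and one of these three sets can serve as $Q$.

Middle vertices lie in $R_j$ only if $Q=Y_j$ was used for colour $i$. In that case $|Y_j|\ge t_i/(3\beta)$, so the number of them is at most
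\[
6t_i\le18\beta|Y_j|\le\tfrac12\sum_{x\in R_j}(1-p_j(x)).
\]

Say that $x\in R_j$ \emph{serves} $j$ if $x\in U'$, or if $x$ prefers $j$ and is useful for $\mathcal E_j$. If $x\in R_j$ does not prefer $j$, then $x\in U$ and $p_j(x)=\min\{p_1(x),p_2(x)\}$. By Lemma~\ref{random}, every $x\in R_j$ therefore serves $j$ except with probability $o(1-p_j(x))$. By $(*)$ and the bound above, at least $\sum_{x\in R_j}p_j(x)\ge d-t_j$ vertices serve $j$ and are not middle vertices. So at least $d-f_j$ do.

Outside $U'$, no vertex serves both colours, and at most $h_i-u_i$ vertices of $R_j$ are occupied. The number available for $X_j$ is thus at least
\[
d-f_j-(u_1+u_2)-(h_i-u_i)=h_j-1-f_j-u_j .
\]
This is at least the number of open edges of colour $j$.

\medskip\noindent{\bf Case 3.}
Put $t_j=\sum_{x\in W_j\cup Y_0}p_j(x)$, which is $o(d)$, and take $Q$ to be $W_j$ or $Y_0$. For $x\notin Y_0$, let $\rho(x)=\frac12\sum_jp_j(x)$, omitting the term $j$ if $x\in W_j$. Then
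\[
\sum_{x\notin Y_0}\rho(x)\ge\tfrac12(3d-t_1-t_2-t_3).
\]
Give value 2 to the vertices of $U'$. Give value 1 to a vertex of $W_j$ if it is useful for both $\mathcal E_i$ with $i\ne j$. Give value 1 to a vertex of $Y\setminus Y_0$ if it is useful for $\mathcal E_j$, where $j$ is its preferred colour. All other vertices have value 0.

We have $\rho\le1-\sqrt\beta/4$ on $Y\setminus Y_0$, and $\rho\le3/2$ on $U$. By Lemma~\ref{random}, a vertex $x$ of $W_j$ or $Y\setminus Y_0$ has value 0 with probability $o(1-\rho(x))$, and a vertex of $U$ has value 0 with probability $o(1)$. Apply $(*)$, using $\rho/2$ on $U$. The total value $\nu$ is at least $\sum\rho(x)$, and only $o(d)$ vertices have value 0.

Let $f=f_1+f_2+f_3$, and let $e$ be the number of monochromatic edges. Since $f>t_1+t_2+t_3-1$, the integer $\nu+f$ exceeds $(3d-1)/2$. Hence
\[
\nu+f\ge\lfloor(3d+1)/2\rfloor\ge n+e .
\]
The number of unoccupied vertices of value 1 is at least
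\[
\nu-2|U'|-(n-|U'|)\ge e-f-|U'|,
\]
which is at least the total number of open edges. None of these vertices is a middle vertex. Each $W_j$ contains $(1/6+o(1))d$ of them, and each colour has $(1/6+o(1))d$ open edges. Thus one colour can draw on $(1/3+o(1))d$ of these vertices, two colours on $(1/2+o(1))d$, and the three colours on all of them. Hall's theorem gives the sets $X_j$.

In every case $G$ contains a subdivision of $H$, a contradiction.
\qed

\medskip
The degeneracy hypothesis cannot be dropped. The following proof adapts Grinberg's obstruction to Hamiltonicity~\cite{Gr}.

\begin{thm}\label{notgood}
There are infinitely many maximal planar graphs of maximum degree at most 12 that are not good.
\end{thm}

\pf
Let $H$ be a maximal planar graph of order $n=d+1$ in which all degrees but exactly one are congruent to 2 modulo 3. Suppose $K_{d,d}$ contains a subdivision of $H$ with $s$ subdividing vertices. It is planar and bipartite, so $3n-6+s\le2(n+s)-4$. Hence $n+s\ge2d$, and the subdivision is spanning. The sum of $\deg(v)-2$ over the subdivision is then the same on both sides of $K_{d,d}$. This is impossible, as exactly one of the two sums is divisible by 3.

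Grinberg's 3-connected cubic plane graph of order 46 has 21 faces of length 5, three of length 8 and one of length 9. Its dual is such a graph $H$. Gluing an icosahedron onto a face adds 3 to three degrees and creates nine vertices of degree 5. Repeat this operation, each time using a face whose vertices are all new.
\qed

\section{Remarks}

Corollary~\ref{kdeg} shows that the maximum size of a good graph of order $d+1$ is not $O(d)$. Both questions in~\cite{Diw} on whether $3d-3$ is the right bound for all $d$ therefore have a negative answer. For graphs of bounded treewidth, Theorem~\ref{bip} extends the result of Norin and Turcotte from minors to subdivisions, and from bounded degree to small linear degree. What is the order of growth of the maximum size of a good graph?

The constant in Theorem~\ref{planar} comes from the regularity lemma, and we have not estimated it. The degree bound is used to keep the number of cut edges small, and in the variance estimate of Lemma~\ref{random}. The graph $K_2\vee P_{d-1}$ is a natural test for the remaining case of Diwan's conjecture. It would also be of interest to decide whether a large maximal planar graph of order $d+1$ and bounded degree is good whenever $K_{d,d}$ contains a subdivision of it.

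\end{document}
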